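\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathsf D}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{How far can one run? The exact Sobolev diameter of the diffeomorphism group of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
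\maketitle

\begin{abstract}
Bauer and Maor proved that the right-invariant $W^{s,p}$-diameter of $\Diff(S^n)$ is finite for $s<1+1/p$ and infinite for $s\ge1+n/p$. We compute its value. For the $H^s$-metric of the Hodge Laplacian we give an exact formula, valid for $1\le s<1+n/2$ when $n$ is even and for $1\le s\le n/2$ when $n$ is odd. The formula extends to $p\ne2$, and modulo rotations it holds for all $n\ge2$ with no parity restriction. For the $W^{s,p}$-metrics on any sphere, including the circle, we determine the diameter up to a factor independent of $s$. This answers, with sharp rates, the question of Bauer and Maor on continuity at the two critical exponents.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let $\Diff(M)$ be the identity component of its diffeomorphism group. A norm on the vector fields of $M$ defines a right-invariant geodesic distance
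\[
\dist(\vp_0,\vp_1)=\inf\int_0^1\|u_t\|\,dt,\qquad \partial_t\vp_t=u_t\circ\vp_t,
\]
where the infimum is over piecewise smooth paths from $\vp_0$ to $\vp_1$. Distances induced by Sobolev norms occur in hydrodynamics and in shape analysis, and their diameter is the largest cost that a deformation can have.

Write $\diam_{s,p}$ for the diameter induced by the $W^{s,p}$-norm. By the main theorem of Bauer and Maor \cite{BM}, $\diam_{s,p}\Diff(M)$ is zero if $s\le n/p$ and $s<1$, and infinite if $s\ge1+n/p$. For spheres it is finite if $s<1+1/p$. In this paper we determine how large the diameter is throughout the range below $1+n/p$.

An exact value requires a specific norm. Let $\Delta\ge0$ be the Hodge Laplacian of the unit sphere $S^n$, $n\ge2$. For $1<p<\infty$, with conjugate exponent $p'$, set
\begin{equation}\label{eq:Hsp}
\|u\|_{H^{s,p}}^p=\|\Delta^{(s-1)/2}\div u\|_{L^p}^p+\|\Delta^{(s-1)/2}du^\flat\|_{L^p}^p .
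\end{equation}
This is a norm for the Bessel potential space $H^{s,p}$, which equals $W^{s,p}$ if $p=2$ or $s$ is an integer. For $p=2$ it is the $H^s$-norm $\|\Delta^{s/2}u^\flat\|_{L^2}$. Let $B_m$ be a spherical cap of volume $m$, and define
\begin{equation}\label{eq:I}
F_{s,p}(m)=\min_{c\in\R}\big\|\Delta^{(1-s)/2}\ind_{B_m}-c\big\|_{L^{p'}},\qquad
I_{s,p}=\int_0^{|S^n|}\frac{dm}{F_{s,p}(m)} .
\end{equation}
Here $|\cdot|$ denotes volume, and negative powers of $\Delta$ act as zero on constants.

\begin{theorem}\label{thm:exact}
Let $n\ge2$ and $1<p<\infty$. Assume that $1<s<1+n/p$, or that $(s,p)=(1,2)$. Then $I_{s,p}<\infty$, and the distance induced by \eqref{eq:Hsp} has the following properties.
\begin{enumerate}
\item If $n$ is even or $sp\le n$, then $\diam\Diff(S^n)=2I_{s,p}$.
\item For every $n\ge2$,
\[
\sup_{\vp\in\Diff(S^n)}\dist\big(\vp,SO(n+1)\big)=2I_{s,p},
\]
and $2I_{s,p}\le\diam\Diff(S^n)\le2I_{s,p}+C(n,p)$.
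\end{enumerate}
\end{theorem}

For example, the $H^1$-diameter of $\Diff(S^n)$ is $2\pi\sqrt{|S^n|}$ for every $n\ge2$. On $S^2$, expanding $\ind_{B_m}$ in Legendre polynomials gives
\[
\diam_{H^s}\Diff(S^2)=4\sqrt\pi\int_{-1}^1\Bigg(\sum_{l\ge1}\frac{(P_{l-1}(z)-P_{l+1}(z))^2}{(2l+1)\,(l(l+1))^{s-1}}\Bigg)^{-1/2}dz,\qquad1\le s<2 .
\]
The diameter is zero for $0\le s<1$ and infinite for $s\ge2$, so this determines it for every $s\ge0$. The formula also gives the precise blow-up at the critical exponent.

\begin{corollary}\label{cor:asym}
Let $n\ge2$ and $1<p<\infty$. For the norms \eqref{eq:Hsp},
\[
\lim_{s\uparrow1+n/p}\Big(1+\frac np-s\Big)^{1/p}\diam\Diff(S^n)
=\frac{4\pi n}{\gamma\,|S^{n-1}|^{1/p'}(p')^{1/p}\sin(\pi/p)},
\qquad
\gamma=\frac{\Gamma(\frac n{2p'})}{2^{n/p}\pi^{n/2}\Gamma(\frac n{2p})}.
\]
In particular, $\diam_{H^s}\Diff(S^2)\sim8\pi^{3/2}(2-s)^{-1/2}$.
\end{corollary}

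The $W^{s,p}$-norms of \cite{BM} depend on an atlas, so for them the natural question is the order of magnitude of the diameter. We answer it for all manifolds with the uniform fragmentation property (Definition~\ref{def:frag}), a class that contains every sphere. The norms are normalized as in Section~\ref{sec:norms}.

\begin{theorem}\label{thm:order}
Let $n\ge1$ and $1<p<\infty$. If $M$ has the uniform fragmentation property, then, with constants independent of $s$,
\[
\diam_{s,p}\Diff(M)\asymp
\begin{cases}
\big(s-\frac np\big)^{1-1/p}\big(1+\frac np-s\big)^{-1/p}&\text{if } p>n,\quad \frac np<s<1+\frac np,\\[4pt]
\big(1+\frac np-s\big)^{-1/p}&\text{if } p\le n,\quad 1\le s<1+\frac np .
\end{cases}
\]
If $M$ does not have this property, then $\diam_{s,p}\Diff(M)=\infty$ for every $s>n/p$.
\end{theorem}

For $M=S^1$ this answers both parts of \cite[Question~3.2]{BM}: the diameter tends to $0$ as $s\downarrow1/p$ and to $\infty$ as $s\uparrow1+1/p$. For higher spheres it covers the range $1+1/p\le s<1+n/p$ that was left open there. We also find the growth of the displacement energy at $s=1+n/p$ (Proposition~\ref{prop:disp}), which settles a question in \cite[Section~3.4]{BM}.

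\subsection{Previous results}

Michor and Mumford \cite{MM} showed that the $L^2$-distance on $\Diff(M)$ vanishes. The full vanishing range was found in \cite{BBHM,BHP,JM1,JM2}, and the study of the diameter beyond that range began in \cite{BM}.

Exact values were known for the degenerate metric $\|\div u\|_{L^2}$, which descends to the space of densities. Lenells \cite{Le} and Khesin, Lenells, Misio{\l}ek and Preston \cite{KLMP} identified that space with part of a Hilbert sphere. Its diameter in our normalization is $\pi\sqrt{|M|}$. By Theorem~\ref{thm:exact}, the $H^1$-diameter of the whole group $\Diff(S^n)$ is exactly twice this number.

Fragmentation with respect to a fixed cover was studied for homeomorphisms by Mann and Rosendal \cite{MR}. It is bounded for spheres, and unbounded if $n\ge2$ and $\pi_1(M)$ is infinite.

\subsection{Main ideas in the proofs}

The number $I_{s,p}$ is the least cost of expanding an infinitesimal cap until it fills the sphere. Such an expansion conjugates a diffeomorphism that is trivial near a point into a small ball, where it costs almost nothing. This gives the upper bound $2I_{s,p}$. Conjugating by a contraction and then rescaling is the method of \cite{BM}; we optimize the contraction.

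Comparing the initial and final volumes of a set gives only the lower bound $I_{s,p}$, so the main point is the factor $2$. We show that a path shorter than $I_{s,p}$ leaves a definite amount of material uncompressed at all times. A stopped version of an estimate of Crippa and De Lellis \cite{CDL} then shows that its endpoint is bi-Lipschitz on most of a neighbourhood of this material. A sufficiently mixing diffeomorphism cannot be the quotient of two such maps.

Near $s=n/p$ we use the squeezing and transport scheme of Jerrard and Maor \cite{JM1,JM2}. To obtain the sharp rate, we bound the cost of squeezing by a small multiple of the diameter itself and absorb it.

\subsection{Some open questions}

\begin{itemize}
\item For odd $n\ge3$ and $sp>n$, Theorem~\ref{thm:exact} gives the diameter itself only up to a bounded additive error. Can a diffeomorphism without fixed points be farther than $2I_{s,p}$ from the identity?
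\item Our mixing argument needs $n\ge2$, and on the circle we obtain only the order of the diameter. What is its value?
\item For $p>n$, does $(s-n/p)^{1/p-1}\diam_{s,p}\Diff(S^n)$ converge as $s\downarrow n/p$?
\end{itemize}

\paragraph{The structure of this paper.}
Section~\ref{sec:norms} collects the properties of the norms. Section~\ref{sec:order} proves Theorem~\ref{thm:order}, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and Corollary~\ref{cor:asym}. Two estimates on Sobolev norms are proved in the appendix.

\section{Right-invariant Sobolev norms on diffeomorphism groups}\label{sec:norms}

Throughout, $1<p<\infty$ and
\[
s_*=1+\frac np,\qquad\kappa=s_*-s,\qquad\e=s-\frac np,\qquad Q_r=(-r,r)^n .
\]

\subsection{Fractional Sobolev norms}

For $s=k+\sigma$ with $k\ge0$ an integer and $0<\sigma<1$, put
\[
[f]_{s,p;\Omega}^p=\sigma(1-\sigma)\iint_{\Omega\times\Omega}\frac{|D^kf(x)-D^kf(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy .
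\]
For $\sigma=0$ put $[f]_{s,p;\Omega}=\|D^kf\|_{L^p(\Omega)}$. The $W^{s,p}$-norm is $\|f\|_{s,p}=\|f\|_{W^{k,p}}+[f]_{s,p;\R^n}$. On $M$ it is defined by a fixed finite atlas and partition of unity.

The factor $\sigma(1-\sigma)$ prevents the norm from blowing up near integer $s$ (see \cite{BBM}). It is omitted in \cite{BM}. Omitting it does not change the rates at $s=n/p<1$ or at $s=s_*$, unless $s_*$ is an integer. In that case, by \eqref{eq:poincare} below, it multiplies the norm by a quantity comparable to $\kappa^{-1/p}$, and the diameter grows like $\kappa^{-2/p}$.

The following facts hold uniformly for $0\le s\le s_*$.
\begin{itemize}
\item[(a)] For fields supported in a fixed compact subset of a chart, the norm on $M$ is equivalent to the Euclidean norm.
\item[(b)] $\|f\|_{s,p}\le C\|f\|_{s_*,p}$, and $\|\div u\|_{s-1,p}\le C\|u\|_{s,p}$ if $s\ge1$.
\item[(c)] $\|\lambda f(\cdot/\lambda)\|_{s,p}\le\lambda^\kappa\|f\|_{s,p}$ for $0<\lambda\le1$.
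\end{itemize}
Fact (c) is a change of variables. Facts (a) and (b) follow from the product and chain rules, on splitting the double integral at $|x-y|=1$ and using $\sigma(1-\sigma)\int\min(1,|z|)^p|z|^{-n-\sigma p}dz\le C$.

We need the embedding constants near the critical exponents, and functions that nearly attain them. Both lemmas are of a standard kind; their proofs are in the appendix.

\begin{lemma}\label{lem:embed}
Fix $\sigma_0>0$. Let $0<a\le s_*$ be an integer or have fractional part at least $\sigma_0$. Then for $f\in C_c^\infty(\R^n)$, with $C=C(n,p,\sigma_0)$:
\begin{enumerate}
\item if $a>n/p$, then $\|f\|_{L^\infty}\le C(a-n/p)^{-1/p'}\|f\|_{a,p}$;
\item if $a=n/p-\kappa$ with $\kappa\ge0$, and $0<|E|\le1$, then
\[
\int_E|f|\le C|E|^{1-\kappa/n}\min\Big(\frac1\kappa,\log\frac e{|E|}\Big)^{1/p'}\|f\|_{a,p}.
\]
\end{enumerate}
\end{lemma}

Fix $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. The function
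\[
\chi_N(x)=\frac1N\sum_{j=0}^{N-1}\zeta(2^jx)
\]
is supported in $Q_2$ and equals $1$ on $2^{1-N}Q_1$. When $p>n$, put $s_1=\frac12(1+n/p)\in(n/p,1)$.

\begin{lemma}\label{lem:test}
We have $\|x\chi_N\|_{s_*,p}\le CN^{-1/p'}$. If $p>n$, $n/p<s\le s_1$ and $N=\lceil1/\e\rceil$, then $\|\chi_N\|_{s,p}\le C\e^{1/p'}$. Here $C=C(n,p)$.
\end{lemma}

\subsection{Distances and volumes}

Write $\ell(\vp)=\dist(\id,\vp)$. Right-invariance gives
\[
\ell(\vp^{-1})=\ell(\vp),\qquad\ell(\vp\psi)\le\ell(\vp)+\ell(\psi),\qquad\diam\Diff(M)=\sup\ell .
\]
For an open set $U$, let $\G(U)$ be the group of endpoints of isotopies that start at $\id$ and are compactly supported in $U$.

For a Sobolev norm that dominates $W^{1,p}$, define the \emph{flux profile} and its integral by
\begin{equation}\label{eq:flux}
F(m)=\sup\Big\{\int_E\div u\ :\ |E|=m,\ \|u\|\le1\Big\},\qquad I=\int_0^{|M|}\frac{dm}{F(m)}\in(0,\infty].
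\end{equation}
The function $F$ is positive on $(0,|M|)$. It is continuous, since comparing nested sets gives $|F(m)-F(m')|\le C|m-m'|^{1/p'}$. Along a path we have $\frac d{dt}|\vp_t(E)|=\int_{\vp_t(E)}\div u_t$. Hence, if $0<|\vp(E)|\le|E|<|M|$,
\begin{equation}\label{eq:volume}
\ell(\vp)\ge\int_{|\vp(E)|}^{|E|}\frac{dm}{F(m)} .
\end{equation}

\section{The order of the diameter}\label{sec:order}

In this section the norm is $W^{s,p}$, and all constants are independent of $s$.

\subsection{The lower bounds}\label{sec:orderlower}

Fix a small $\kappa_0>0$ and a small ball $E\subset M$, of volume $m_0$. For $0\le\kappa\le\kappa_0$, Lemma~\ref{lem:embed} applies to $\div u$ in charts, with $a=s-1$, and gives
\begin{equation}\label{eq:Fbound}
F(m)\le Cm^{1-\kappa/n}\min\Big(\frac1\kappa,\log\frac em\Big)^{1/p'},\qquad m\le m_0 .
\end{equation}
The volume of $\vp(E)$ can be made arbitrarily small. So for $0<\kappa\le\kappa_0$, inequality \eqref{eq:volume} yields
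\[
\diam_{s,p}\Diff(M)\ge c\,\kappa^{1/p'}\int_0^{m_0}m^{\kappa/n-1}dm\ge c\,\kappa^{-1/p}.
\]
For $1\le s\le s_*-\kappa_0$ we have $F\le C$, so the diameter is at least $c$. For $n/p<s<1$, the first part of Lemma~\ref{lem:embed} shows that moving a point by a fixed distance costs at least $c\,\e^{1/p'}$. These are the lower bounds of Theorem~\ref{thm:order}, and they hold for every $M$.

\subsection{The upper bounds in a cube}

Let $\ell_0(\vp)$ be the infimum of the Euclidean $W^{s,p}$-lengths of paths from $\id$ to $\vp$ supported in $Q_4$, and let $\DD=\sup_{\G(Q_1)}\ell_0$. By (c), if $z+Q_{4\lambda}\subset Q_4$, then
\begin{equation}\label{eq:small}
\ell_0(\vp)\le\lambda^\kappa\DD\qquad\text{for }\vp\in\G(z+Q_\lambda),
\end{equation}
and this bound uses only paths supported in $z+Q_{4\lambda}$.

\begin{proposition}\label{prop:cube1}
For $0\le s<s_*$ we have $\DD\le C\kappa^{-1/p}$.
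\end{proposition}

\begin{proof}
Flow along $-x\chi_j(x)$ for time $\log2$, successively for $j=1,\dots,N$. The $j$th flow is $x\mapsto x/2$ on $2^{1-j}Q_1$. By (b) and Lemma~\ref{lem:test}, the resulting map $\Psi_N$ satisfies
\begin{equation}\label{eq:Psi}
\Psi_N(x)=2^{-N}x\ \text{ on }Q_1,\qquad\ell_0(\Psi_N)\le C\sum_{j\le N}j^{-1/p'}\le CN^{1/p}
\end{equation}
for all $s\le s_*$. If $\vp\in\G(Q_1)$, then $\Psi_N\vp\Psi_N^{-1}=2^{-N}\vp(2^N\cdot)$. Hence (c) gives
\[
\ell_0(\vp)\le CN^{1/p}+2^{-N\kappa}\ell_0(\vp).
\]
Since $\ell_0(\vp)<\infty$, the choice $N=\lceil1/\kappa\rceil$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:cube2}
If $p>n$ and $n/p<s\le s_1$, then $\DD\le C\e^{1/p'}$.
\end{proposition}

\begin{proof}
Here $\kappa\ge n/p$, and $\DD<\infty$ by Proposition~\ref{prop:cube1}. Let $\psi_i$ be the time-$\log2$ map of $-x_i\zeta(x)e_i$. The product $\psi_n\cdots\psi_1$ equals $x/2$ on $Q_1$. Conjugating by it gives $\DD\le2\sum_i\ell_0(\psi_i)+2^{-\kappa}\DD$, and so
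\begin{equation}\label{eq:reduce}
\DD\le C\sum_i\ell_0(\psi_i).
\end{equation}
We estimate $\ell_0(\psi_1)$; the other terms are treated in the same way. Let $h,\rho\in(0,1/12)$ be parameters to be chosen, and write $x=(x_1,y)\in\R\times\R^{n-1}$.

\smallskip\noindent\textbf{Step I: maps supported in many small cubes.}
Suppose that $S$ is a product of commuting maps $S_z\in\G(z+Q_{2h})$, where $z\in h\Z^n\cap Q_3$. We claim that
\begin{equation}\label{eq:dust}
\ell_0(S)\le Ch^{1-s}\DD .
\end{equation}
Split the points $z$ into residue classes modulo $16h\Z^n$. Within one class the cubes $z+Q_{8h}$ are disjoint. We may therefore run the paths from \eqref{eq:small} simultaneously on $[0,1]$, each with speed at most $2(2h)^\kappa\DD$. For functions with disjoint supports, $\|\sum f_z\|_{s,p}^p\le C\sum\|f_z\|_{s,p}^p$, because each pair of points in the double integral meets at most two supports. One class thus costs at most $Ch^{-n/p}h^\kappa\DD$, which proves \eqref{eq:dust}.

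\smallskip\noindent\textbf{Step II: splitting and squeezing.}
The flow defining $\psi_1$ preserves $y$. Cutting its vector field by a partition of unity in $y$ therefore writes $\psi_1$ as a product of at most $Ch^{1-n}$ commuting maps
\[
\psi^w\in\G\big((-2,2)\times(w+(-h,h)^{n-1})\big),\qquad w\in h\Z^{n-1},\quad|w|_\infty<2+h .
\]
Fix one of the $4^{n-1}$ residue classes of $w$ modulo $4h\Z^{n-1}$. Let $S$ be the time-$T$ map of
\[
Y(x_1,y)=-b(x_1)\sum_w\tilde\zeta\Big(\frac{y-w}h\Big)\,(0,y-w).
\]
Here the sum runs over that class, $\tilde\zeta$ is the analogue of $\zeta$ in $\R^{n-1}$, and $b\in C_c^\infty(-\frac52,\frac52)$ equals $1$ on $[-2,2]$. Then $S\psi^wS^{-1}$ is the endpoint of an isotopy supported in the tube $(-2,2)\times(w+e^{-T}(-h,h)^{n-1})$.

The summands of $Y$ have disjoint supports, and their flows preserve $x_1$. Cutting them by a partition of unity in $x_1$ at scale $h$ shows that $S$ has the form required in Step~I. So \eqref{eq:dust} holds for every $T$. When $n=1$ this step is omitted and $S=\id$.

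\smallskip\noindent\textbf{Step III: retracting the tubes.}
Let $N=\lceil1/\e\rceil$, and let $\Theta_w$ be the diffeomorphism generated by
\[
u_t(x)=\chi_N\Big(\frac{x-(t,w)}\rho\Big)e_1,\qquad-2\le t\le2 .
\]
By (c) and Lemma~\ref{lem:test}, $\ell_0(\Theta_w)\le C\rho^{-1}\e^{1/p'}$. The map $\Theta_w$ preserves the line $\R\times\{w\}$ and its order. It sends $(-2,w)$ to $(2,w)$ and fixes $(2+2\rho,w)$. Hence it maps a neighbourhood of $[-2,2]\times\{w\}$ into $(2,w)+Q_{3\rho}$. For large $T$ this neighbourhood contains the tube from Step~II, and \eqref{eq:small} gives
\[
\ell_0(S\psi^wS^{-1})\le C\rho^{-1}\e^{1/p'}+(3\rho)^{n/p}\DD .
\]

We now sum over $w$, paying for $S$ and $S^{-1}$ once in each residue class. By \eqref{eq:reduce},
\[
\DD\le C\big(h^{1-s_1}+h^{1-n}\rho^{n/p}\big)\DD+Ch^{1-n}\rho^{-1}\e^{1/p'}.
\]
Choose first $h$ and then $\rho$, depending only on $n$ and $p$, so that the coefficient of $\DD$ on the right is at most $1/2$.
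\end{proof}

\subsection{Fragmentation}

We use the property introduced in \cite[Section~4.3]{BM}, with the explicit requirement that each factor be isotopic to the identity within its chart.

\begin{definition}\label{def:frag}
$M$ has the \emph{uniform fragmentation property} if there are embeddings $\theta_1,\dots,\theta_q:\R^n\to M$ and a number $K$ such that the sets $U_i=\theta_i(Q_1)$ cover $M$, and every $\vp\in\Diff(M)$ is a product of at most $K$ elements of $\bigcup_i\G(U_i)$.
\end{definition}

The usual proof of the fragmentation lemma \cite{Ba} gives the following quantitative statement.

\begin{lemma}\label{lem:frag}
For every cover $\{U_i\}$ of this form there is $C$ such that the endpoint of a path from $\id$ with $\int\|u_t\|_{L^\infty}dt\le L$ is a product of at most $C(1+L)$ elements of $\bigcup_i\G(U_i)$.
\end{lemma}

\begin{proof}
Choose a partition of unity $\beta_i$ and $r>0$ such that $U_i$ contains the closed $r$-neighbourhood of the support of $\beta_i$. By subdividing the path we may assume that $L\le r$. Let $\vp^i_t$ be the flow of $(\beta_1+\dots+\beta_i)u_t$, with $\vp_t^0=\id$. A trajectory of $\vp_t^{i-1}$ that starts outside this neighbourhood never meets the support of $\beta_i$. Hence $(\vp^{i-1}_t)^{-1}\vp^i_t$ is an isotopy compactly supported in $U_i$. The product of these $q$ isotopies is $\vp_t$.
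\end{proof}

\begin{lemma}\label{lem:split}
Let $\vp\in\Diff(S^n)$ fix a point $x$, and let $r>0$. Then $\vp=g\psi$, where $g\in\G(B(x,r))$ and $\psi\in\G(S^n\setminus\overline{B(x,\delta)})$ for all small $\delta>0$.
\end{lemma}

\begin{proof}
Take an isotopy $\vp_t$ from $\id$ to $\vp$, and a path of rotations with $R_0=\id$ and $R_tx=\vp_t(x)$. The isotopy $R_t^{-1}\vp_t$ fixes $x$, and $R_1$ lies in the stabilizer $SO(n)$, which is connected. So we may assume that $\vp_t(x)=x$ for all $t$. Multiply the velocity of $\vp_t$ by a cutoff that is supported in $B(x,r)$ and equals $1$ near $x$. The resulting flow $g_t$ agrees with $\vp_t$ on a fixed neighbourhood of $x$. Take $g=g_1$ and $\psi=g_1^{-1}\vp_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The lower bounds were proved in Section~\ref{sec:orderlower}. Under uniform fragmentation, (a) gives $\diam_{s,p}\Diff(M)\le CK\DD$, and the upper bounds follow from Propositions~\ref{prop:cube1} and~\ref{prop:cube2}. Conversely, if the diameter is finite for some $s>n/p$, then the embedding $W^{s,p}\subset L^\infty$ and Lemma~\ref{lem:frag} give uniform fragmentation.

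We also verify that $S^n$ has the property in the form stated above (compare \cite[Section~4.3]{BM}). Let $U_1$ and $U_2$ contain the closed hemispheres centred at $x$ and $-x$. By Lemma~\ref{lem:frag}, rotations need boundedly many factors, so we may assume that $\vp(x)=x$. Write $\vp=g\psi$ as in Lemma~\ref{lem:split}, with $g\in\G(U_1)$. Choose $f\in\G(U_1)$ that maps $B(x,\delta)$ onto $B(x,\pi/2)$. Then $f\psi f^{-1}\in\G(U_2)$, as required.
\end{proof}

\subsection{The displacement energy}

The displacement energy of a set $A$ is $E_{s,p}(A)=\inf\{\ell(\vp):\vp(A)\cap A=\emptyset\}$.

\begin{proposition}\label{prop:disp}
For $n\ge1$ we have $E_{s_*,p}\big(S^n\setminus B(x,\delta)\big)\asymp|\log\delta|^{1/p}$ as $\delta\to0$.
\end{proposition}

\begin{proof}
A displacing map sends a ball of volume $m_0$ into $B(x,\delta)$. The lower bound follows from \eqref{eq:volume} and \eqref{eq:Fbound} with $\kappa=0$. For the upper bound, use a chart centred at $x$ in which $Q_1$ contains $B(x,2\pi/3)$. For some $N\le C|\log\delta|$, the map $\Psi_N$ of \eqref{eq:Psi} sends this cap into $B(x,\delta)$. If the rotation $R$ exchanges $x$ and $-x$, then $\Psi_NR\Psi_N^{-1}$ displaces $S^n\setminus B(x,\delta)$ and costs at most $CN^{1/p}$.
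\end{proof}

\section{The exact diameter of $\Diff(S^n)$}\label{sec:exact}

In Sections~\ref{sec:lower}--\ref{sec:upper} the norm is fixed, and constants may depend on it.

\subsection{The lower bound for $s>1$}\label{sec:lower}

The lower bound holds on every manifold of dimension at least two.

\begin{proposition}\label{prop:lower}
Let $n\ge2$, let the Sobolev norm $\|\cdot\|$ dominate $W^{s_0,p}$ for some $s_0>1$, and let $I$ be as in \eqref{eq:flux}. For every $L<I$ there is $\vp\in\Diff(M)$ such that $\dist(R,\vp)\ge2L$ for all isometries $R\in\Diff(M)$. In particular, $\diam\Diff(M)\ge2I$.
\end{proposition}

For a path $(\vp_t)_{t\in[0,1]}$, let $J_t$ be the Jacobian of $\vp_t$, so that $\partial_t\log J_t=(\div u_t)\circ\vp_t$. For $0<\eta<1$ put
\[
A_\eta=\{x\in M:\ J_t(x)\ge\eta\text{ for all }t\in[0,1]\}.
\]
Points outside $A_\eta$ may be compressed at different times. The next lemma shows that the cost of compressing almost all of $M$ is nevertheless at least $I$.

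\begin{lemma}\label{lem:survive}
For every $L<I$ there is $\eta\in(0,1)$ such that $|A_\eta|>\eta$ for every path from $\id$ of length at most $L$.
\end{lemma}

\begin{proof}
Suppose that $|A_\eta|\le\eta$. For $x\notin A_\eta$, let $T(x)$ be the first time at which $J_t(x)=\eta$. Define
\[
V(t)=\int_{M\setminus A_\eta}J_{\min(t,T(x))}(x)\,dx,\qquad
E_t=\vp_t\big(\{x\notin A_\eta:T(x)>t\}\big).
\]
The function $V$ is Lipschitz, with $V(0)\ge|M|-\eta$ and $V(1)\le\eta|M|$. Moreover,
\[
V'(t)=\int_{E_t}\div u_t\quad\text{for a.e.\ }t,\qquad0\le V(t)-|E_t|\le\eta|M| .
\]
Let $F_\eta(v)=\max\{F(m):|m-v|\le\eta|M|\}$. Then $|V'|\le F_\eta(V)\|u_t\|$, and so
\[
L\ge\int_{\eta|M|}^{|M|-\eta}\frac{dv}{F_\eta(v)} .
\]
Since $F$ is continuous, the right-hand side increases to $I$ as $\eta\downarrow0$. This is a contradiction for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:regular}
For all $L,\delta>0$ and $\eta\in(0,1)$ there are $r_0>0$ and $\Lambda\ge1$ with the following property. For every path from $\id$ of length at most $L$, there is a set $Z$ with $|Z|\le\delta$ such that $\vp_1$ is $\Lambda$-bi-Lipschitz on $U\setminus Z$, where $U$ is the $r_0$-neighbourhood of $A_\eta\setminus Z$.
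\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space, so that $|x-y|$ is comparable to the Riemannian distance and vector fields become vector-valued functions. Fix $0<\alpha<\min(1,s_0-1)$. For a smooth field $u$ put
\[
g(x)=C\,\mathcal M|Du|(x)+C\int_M\frac{|\div u(x)-\div u(z)|}{|x-z|^{n+\alpha}}\,dz,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. For a suitable $C$ and all $x,y\in M$,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
|u(x)-u(y)|&\le|x-y|\,(g(x)+g(y)),\\
|\div u(x)-\div u(y)|&\le|x-y|^\alpha(g(x)+g(y)).
\end{aligned}
\end{equation}
The first inequality is the standard pointwise estimate used in \cite{CDL}. The second follows by averaging $|\div u(x)-\div u(z)|+|\div u(z)-\div u(y)|$ over $\{z:|z-x|\le|x-y|\}$. The maximal theorem in $L^p$ and H\"older's inequality give $\|g\|_{L^1}\le C\|u\|$.

Let $g_t$ correspond to $u_t$. Let $T(x)$ be the first time at which $J_t(x)=\eta/2$, with $T(x)=1$ if there is no such time, and put
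\[
G(x)=\int_0^{T(x)}g_t(\vp_t(x))\,dt .
\]
Since $J_t(x)\ge\eta/2$ for $t\le T(x)$, a change of variables gives $\int_MG\le2CL/\eta$. So the set $Z=\{G>K\}$, with $K=2CL/(\eta\delta)$, has volume at most $\delta$.

Let $x\ne y$ lie outside $Z$, and let $t\le\min(T(x),T(y))$. Integrating the first inequality of \eqref{eq:pointwise} along the two trajectories, and then the second, gives
\begin{equation}\label{eq:gronwall}
\Big|\log\frac{|\vp_t(x)-\vp_t(y)|}{|x-y|}\Big|\le2K,\qquad
\Big|\log\frac{J_t(x)}{J_t(y)}\Big|\le2K\big(e^{2K}|x-y|\big)^\alpha .
\end{equation}
Choose $r_0$ so that the last expression is less than $\log2$ whenever $d(x,y)\le r_0$.

Now let $y\in U\setminus Z$, and take $x\in A_\eta\setminus Z$ with $d(x,y)\le r_0$. Then $T(x)=1$, and \eqref{eq:gronwall} gives $J_{T(y)}(y)>\eta/2$. Hence $T(y)=1$. The first inequality of \eqref{eq:gronwall} therefore applies at $t=1$ to every pair of points in $U\setminus Z$.
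\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In this proof $c$ and $C$ depend only on $M$.

\smallskip\noindent\textbf{Step I: a mixing diffeomorphism.}
For small $r>0$, let $x_1,\dots,x_N$ be a maximal $r$-separated subset of $M$. Then $N\asymp r^{-n}$, the balls $B(x_i,r)$ cover $M$, and the balls $B^i=B(x_i,r/2)$ are disjoint. In each $B^i$ choose $N$ disjoint closed balls $b_{i1},\dots,b_{iN}$ of radius $cr^2$. They satisfy $|b_{ij}|\ge cN^{-2}$.

There is $\vp\in\Diff(M)$ that maps each $b_{ij}$ onto $b_{ji}$, with Jacobian between $1/2$ and $2$ on $b_{ij}$. Indeed, since $n\ge2$, the space of ordered configurations of $N^2$ distinct points of $M$ is connected. Shrink the balls radially, move their centres along a path in this space with parallel frames, and expand the balls again. The isotopy extension theorem gives a diffeomorphism that is a linear isometry on each $b_{ij}$ in normal coordinates.

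\smallskip\noindent\textbf{Step II: $\vp$ is far from the isometries.}
Take $\eta$ from Lemma~\ref{lem:survive}. Let $\delta=c_0\eta^2\le\eta/2$, where $c_0=c_0(M)$ is fixed below, and take $r_0$ and $\Lambda$ from Lemma~\ref{lem:regular}. None of these numbers depends on $r$. Assume that $2r<r_0$.

Suppose that $\dist(R,\vp)<2L$ for some isometry $R$. Let $\psi_1$ be the midpoint of a path of length less than $2L$ from $R$ to $\vp$, and put $\psi_2=\psi_1\vp^{-1}$. Then $\ell(\psi_1R^{-1})<L$ and $\ell(\psi_2)<L$. Apply the two lemmas to paths ending at these maps, and in the first case pull the resulting sets back by $R$. For $k=1,2$ we find that $\psi_k$ is $\Lambda$-bi-Lipschitz on $U_k\setminus Z_k$, where $|Z_k|\le\delta$ and $U_k$ is the $r_0$-neighbourhood of a set of volume at least $\eta/2$. Such a set meets at least $c\eta N$ of the balls $B(x_i,r)$. Hence
\[
\mathcal I_k=\{i:B^i\subset U_k\}\quad\text{has at least }c\eta N\text{ elements.}
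\]

Call $(i,j)\in\mathcal I_1\times\mathcal I_2$ \emph{good} if $b_{ij}$ contains a point $y_{ij}\notin Z_1$ with $\vp(y_{ij})\notin Z_2$. By the Jacobian bound, the balls $b_{ij}$ of the remaining pairs have total volume at most $3\delta$. There are thus at most $C\delta N^2$ such pairs. For small $c_0$, at least half of all pairs are good, so some $i$ forms a good pair with at least $c\eta N$ indices $j$.

For this $i$, the points $y_{ij}$ lie in $U_1\setminus Z_1$ and are within distance $r$ of each other. Their images $\vp(y_{ij})$ lie in $U_2\setminus Z_2$, and $\psi_2\vp=\psi_1$. So these images are within distance $\Lambda^2r$ of each other. Since they belong to distinct balls $B^j$, there are at most $C\Lambda^{2n}$ of them. Therefore $c\eta N\le C\Lambda^{2n}$, which is false for small $r$.
\end{proof}

\subsection{The lower bound for $H^1$}

At $s=1$ the second estimate in \eqref{eq:pointwise} is not available. For $p=2$ we use Wirtinger's inequality instead.

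\begin{lemma}\label{lem:H1}
Let $n\ge2$ and $(s,p)=(1,2)$. For the norm \eqref{eq:Hsp}, $\sup_\vp\dist(\vp,SO(n+1))\ge2\pi\sqrt{|S^n|}$.
\end{lemma}

\begin{proof}
Let $\vp^j\in\Diff(S^n)$ rotate the coordinates $(x_1,x_2)$ through the angle $jx_3$. It preserves volume, so the operator norm $|D\vp^j|$ is at least $1$, and $|D\vp^j|\to\infty$ almost everywhere.

Let $L$ exceed the supremum in the statement. For each $j$ take a path $\vp_t$ from a rotation to $\vp^j$ with $\|u_t\|\le L$ on $[0,1]$. We have $\log|D\vp^j|\le\int_0^1|\nabla u_t|\circ\vp_t\,dt$, and hence $\int_{A_\eta}\log|D\vp^j|\le CL/\eta$. Thus $|A_\eta|\to0$ as $j\to\infty$, for each fixed $\eta$.

Put $\xi(t,x)=\sqrt{J_t(x)}$. Let $\xi_0(x)$ equal $1$ on $A_\eta$ and $\sqrt\eta$ elsewhere. For each $x$, the function $t\mapsto\xi(t,x)-\xi_0(x)$ has a zero and takes equal values at $t=0$ and $t=1$. Extend it periodically, and apply Wirtinger's inequality on an interval of length one that starts at this zero. With norms in $L^2([0,1]\times S^n)$, we obtain
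\[
\|\partial_t\xi\|\ge\pi\|\xi-\xi_0\|\ge\pi\Big(\sqrt{|S^n|}-\sqrt{\eta|S^n|+|A_\eta|}\Big).
\]
On the other hand, $4\|\partial_t\xi\|^2=\int_0^1\|\div u_t\|_{L^2}^2dt\le L^2$. Let $j\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

From now on $M=S^n$ with $n\ge2$, and the norm is \eqref{eq:Hsp} with $1\le s<s_*$. This norm is invariant under $O(n+1)$. As $S^n$ has no nonzero harmonic $1$-forms, elliptic regularity shows that it is equivalent to the usual Bessel potential norm. In particular, it dominates $W^{s_0,p}$ for $s_0<s$ and is dominated by $W^{s',p}$ for $s'>s$. Applying \eqref{eq:small} and Proposition~\ref{prop:cube1} with some $s'\in(s,s_*)$ gives
\begin{equation}\label{eq:smallballs}
\sup\{\ell(g):g\in\G(B(x,r))\}\to0\qquad\text{as }r\to0 .
\end{equation}

\begin{lemma}\label{lem:caps}
The supremum in \eqref{eq:flux} is unchanged if $E$ is required to be a given cap of volume $m$, and $F=F_{s,p}$.
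\end{lemma}

\begin{proof}
Put $a=s-1$. For every $u$, the function $v=\Delta^{a/2}\div u$ has mean zero and satisfies $\|v\|_{L^p}\le\|u\|$. Every smooth $v$ of mean zero arises from a gradient field, for which equality holds. By duality,
\begin{equation}\label{eq:dual}
\sup_{\|u\|\le1}\int_E\div u=\sup_{\|v\|_{L^p}\le1,\ \int v=0}\int_E\Delta^{-a/2}v=\min_{c\in\R}\|\Delta^{-a/2}\ind_E-c\|_{L^{p'}} .
\end{equation}
For $a=0$ this depends only on $|E|$. For $a>0$ we have
\[
\int_E\Delta^{-a/2}v=\frac1{\Gamma(a/2)}\int_0^\infty t^{a/2-1}\langle\ind_E,e^{-t\Delta}v\rangle\,dt .
\]
The inequality of Baernstein and Taylor \cite{BT} states that, for $f,g\ge0$ on $S^n$ and a bounded nonincreasing function $k$,
\[
\iint f(x)\,k(d(x,y))\,g(y)\,dx\,dy\le\iint f^*(x)\,k(d(x,y))\,g^*(y)\,dx\,dy .
\]
Here $*$ denotes symmetric decreasing rearrangement about a fixed pole. The heat kernel of $S^n$ is a decreasing function of the distance \cite{CY}. Hence $\langle\ind_E,e^{-t\Delta}v\rangle\le\langle\ind_{B_m},e^{-t\Delta}v^*\rangle$ for $m=|E|$. The sign of $v$ is immaterial, since adding a constant changes both sides equally. As $v^*$ has the same mean and $L^p$-norm as $v$, the quantity \eqref{eq:dual} is largest for $E=B_m$.
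\end{proof}

\begin{proposition}\label{prop:upper}
If $\vp\in\Diff(S^n)$ has a fixed point, then $\ell(\vp)\le2I_{s,p}$.
\end{proposition}

\begin{proof}
Let $\vp(x)=x$, centre all caps $B_m$ at $x$, and let $0<\delta<1$. By Lemma~\ref{lem:caps}, for each $m\in(0,|S^n|)$ there is a smooth field $u$ with
\[
\|u\|\le1,\qquad\int_{B_m}\div u>(1-\delta)F(m).
\]
Averaging $u$ over the stabilizer $O(n)$ of $x$ preserves both inequalities. The flow of the averaged field maps caps centred at $x$ to caps centred at $x$. By continuity, the same field works for all nearby $m$, so finitely many fields suffice on any compact interval of volumes. Following them in turn, we obtain $\Phi_\delta$ with
\[
\Phi_\delta(B(x,\delta))=B(x,\pi-\delta),\qquad\ell(\Phi_\delta)\le\frac{I_{s,p}}{1-\delta}.
\]

Write $\vp=g\psi$ as in Lemma~\ref{lem:split}. For small $\delta$ we have $\Phi_\delta\psi\Phi_\delta^{-1}\in\G(B(-x,\delta))$. Letting $\delta\to0$ and using \eqref{eq:smallballs} gives $\ell(\psi)\le2I_{s,p}$. Finally, $\ell(g)\to0$ as $r\to0$, again by \eqref{eq:smallballs}.
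\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $s>1$, Proposition~\ref{prop:lower} and Lemma~\ref{lem:caps} give
\[
\diam\Diff(S^n)\ge\sup_\vp\dist(\vp,SO(n+1))\ge2I_{s,p}.
\]
For $(s,p)=(1,2)$ we have $F_{1,2}(m)^2=m(1-m/|S^n|)$ and $I_{1,2}=\pi\sqrt{|S^n|}$, so the same bound follows from Lemma~\ref{lem:H1}. Theorem~\ref{thm:order}, applied with some $s'\in(s,s_*)$, now shows that $I_{s,p}<\infty$.

Given $\vp$ and $x$, choose a rotation $R$ in a $2$-plane with $Rx=\vp(x)$. Then $\vp R^{-1}$ has a fixed point, so $\dist(R,\vp)\le2I_{s,p}$ by Proposition~\ref{prop:upper}. Killing fields are eigenfields of $\Delta$, so $\ell(R)\le C(n,p)$ uniformly in $s$. This proves part~2.

If $n$ is even, every $\vp\in\Diff(S^n)$ has Lefschetz number $2$ and therefore has a fixed point. If $sp\le n$, then $H^{s,p}$ does not embed in $L^\infty$, so for every $\delta>0$ there is a smooth field of norm less than $\delta$ that has length one at some point. Rotations act transitively on unit tangent vectors. Rotated copies of this field therefore carry $\vp(x)$ to $x$ along a geodesic, at cost at most $\pi\delta$. Thus $\vp$ is arbitrarily close to maps with a fixed point. In both cases Proposition~\ref{prop:upper} gives part~1.
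\end{proof}

\subsection{The limit $s\uparrow1+n/p$}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
By Theorem~\ref{thm:exact} it suffices to find the asymptotics of $2I_{s,p}$. Put $a=n/p-\kappa$ and $\omega=|S^{n-1}|$. For $t\le1$, the heat kernel at distance $d$ equals $(4\pi t)^{-n/2}e^{-d^2/4t}+O(t^{1-n/2}e^{-d^2/8t}+1)$; see \cite[Chapter~VI]{Ch}. For $t\ge1$ it converges exponentially to its mean. Subtracting the mean and integrating against $t^{a/2-1}/\Gamma(a/2)$, we find that $\Delta^{-a/2}$ has kernel
\[
\gamma_a\,d^{\,a-n}+O(d^{\,a-n+b}),\qquad
\gamma_a=\frac{\Gamma(\frac{n-a}2)}{2^a\pi^{n/2}\Gamma(\frac a2)},\qquad b=\min\Big(1,\frac n{2p'}\Big).
\]
This holds uniformly for small $\kappa$, and the error term is bounded in $L^{p'}$. Also $\gamma_a\to\gamma$, the Riesz constant that appears in Adams' inequality \cite{Ad}.

Let $B_m=B(x,\theta)$ and $w=m^{-1}\Delta^{-a/2}\ind_{B_m}$. Up to a term bounded in $L^{p'}$, the function $w$ is $O(\theta^{a-n})$ on $B(x,2\theta)$, and equals $\gamma_ad^{\,a-n}(1+O(\theta/d))$ at distance $d\ge2\theta$ from $x$. Since $(a-n)p'=-n-\kappa p'$, integration in polar coordinates gives
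\[
\|w\|_{L^{p'}}=\gamma_a\omega^{1/p'}W(\theta)+O(\theta^{-\kappa}),\qquad
W(\theta)=\Big(\frac{\theta^{-\kappa p'}-1}{\kappa p'}\Big)^{1/p'} .
\]
As $(\theta,\kappa)\to(0,0)$ we have $\theta^\kappa W(\theta)\asymp\min(\log\frac1\theta,\frac1\kappa)^{1/p'}\to\infty$, so the error is negligible.

The minimizing constant $c$ in $\|w-c\|_{L^{p'}}$ satisfies $|c|\le C\|w\|_{L^{p'}}$. Restricting the norm to $B(x,\rho)$, for a fixed $\rho\ge2\theta$, gives $\|w-c\|_{L^{p'}}\ge(1-C\rho^{n/p'})\|w\|_{L^{p'}}-C_\rho$. Since $\rho$ can be taken arbitrarily small,
\[
F_{s,p}(m)=(1+o(1))\,\gamma\,\omega^{1/p'}\,m\,W(\theta)\qquad\text{as }(\theta,\kappa)\to(0,0).
\]

We have $F_{s,p}(m)=F_{s,p}(|S^n|-m)$ and $dm/m=(n+o(1))\,d\theta/\theta$. For fixed $\theta_0>0$, the caps with $\theta_0\le\theta\le\pi-\theta_0$ contribute $O(1)$ to $I_{s,p}$, as one sees by testing \eqref{eq:flux} with the gradient of a linear function. Likewise $\int_{\theta_0}^1d\theta/(\theta W)=O(1)$. With the substitution $y=\theta^\kappa$, we conclude that
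\[
2I_{s,p}\sim\frac{4n}{\gamma\,\omega^{1/p'}}\int_0^1\frac{d\theta}{\theta W(\theta)}
=\frac{4n\,(p')^{1/p'}}{\gamma\,\omega^{1/p'}\kappa^{1/p}}\int_0^1\frac{dy}{(1-y^{p'})^{1/p'}} .
\]
The last integral equals $\pi/(p'\sin(\pi/p))$, which gives the stated constant.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:embed} and~\ref{lem:test}}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let $Q=(1,3)^n$. We first recall the Poincar\'e inequality with a uniform constant (compare \cite{BBM}). If $a=k+\sigma$ with $\sigma_0\le\sigma<1$, then
\begin{equation}\label{eq:poincare}
\iint_{Q\times Q}|D^kf(x)-D^kf(y)|^p\,dx\,dy\le C[f]_{a,p;Q}^p .
\end{equation}
To see this, let $P(t)$ be the integral on the left restricted to $|x-y|\le t$, and let $t_0=\diam Q$. Dividing each segment $[x,y]$ into $l$ equal parts and changing variables gives $P(t_0)\le l^{n+p}P(t_0/l)$. Hence $P(t)\ge ct^{n+p}P(t_0)$ for $t\le t_0$, and
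\[
[f]_{a,p;Q}^p=\sigma(1-\sigma)(n+\sigma p)\int_0^\infty P(t)\,t^{-n-\sigma p-1}dt\ge c\,\sigma P(t_0).
\]
Together with the classical Poincar\'e inequality, which also covers integer $a$, this shows that $f$ is within $C[f]_{a,p;Q}$ in $L^p(Q)$ of a polynomial of degree at most $s_*$.

Choose $\phi\in C_c^\infty((2,3)^n)$ with integral one and vanishing moments of orders $1,\dots,\lceil s_*\rceil$. Put $f_j=f*2^{jn}\phi(2^j\cdot)$. The function $2^n\phi(2\,\cdot)-\phi$ is supported in $Q$ and annihilates the polynomials above. By scaling,
\[
|f_{j+1}(x)-f_j(x)|\le C2^{-j(a-n/p)}[f]_{a,p;\,x-2^{-j}Q}.
\]
No point lies in more than two of the cubes $2^{-j}Q$. Summing $p$th powers over $j$, or integrating them over $x$, therefore gives
\[
\sum_{j\ge0}\big(2^{j(a-n/p)}|f_{j+1}(x)-f_j(x)|\big)^p\le C\|f\|_{a,p}^p,\qquad
\|f_{j+1}-f_j\|_{L^p}\le C2^{-ja}\|f\|_{a,p}.
\]
Also $|f_0|\le C\|f\|_{L^p}$. By H\"older's inequality,
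\[
\|f_J\|_{L^\infty}\le C\Big(1+\sum_{j<J}2^{-j(a-n/p)p'}\Big)^{1/p'}\|f\|_{a,p}.
\]
Letting $J\to\infty$ proves the first assertion.

For the second, choose $J\ge0$ with $2^{-Jn}\asymp|E|$. The sum above is at most $C2^{J\kappa p'}\min(J,1/\kappa)$, which gives the required bound for $\int_E|f_J|$. The remainder satisfies
\[
\int_E|f-f_J|\le C|E|^{1/p'}2^{-Ja}\|f\|_{a,p}\le C|E|^{1-\kappa/n}\|f\|_{a,p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Write the order of the norm as $k+\sigma$. Let $g_j$ be the $k$th derivative of $x\zeta(2^jx)$ in the first case, and let $g_j=\zeta(2^jx)$ in the second. In the second case $2^{j\e}\le2$ for $j<N$. So in both cases
\[
\|g_j\|_{L^p}\le C2^{-j\sigma},\qquad\|Dg_j\|_{L^p}\le C2^{j(1-\sigma)},\qquad0\le j<N .
\]
If $\sigma>0$, it lies in a fixed compact subset of $(0,1)$. For $g=\sum_{j<N}g_j$ and $|z|\asymp2^{-l}$, $l\in\Z$, we have
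\[
|z|^{-\sigma}\|g(\cdot+z)-g\|_{L^p}\le C\sum_{j<N}\min\big(2^{(l-j)\sigma},2^{-(l-j)(1-\sigma)}\big).
\]
By Young's inequality, the right-hand side has $\ell^p$-norm in $l$ at most $CN^{1/p}$. This bounds the top-order seminorm of the sum.

If $\sigma=0$, then $k=s_*\ge2$. Since $x\zeta(x)$ is linear on $Q_1$, the $g_j$ have disjoint supports, and again $\|g\|_{L^p}\le CN^{1/p}$. In all cases the lower-order terms are bounded by convergent geometric series. Dividing by $N$ completes the proof.
\end{proof}

\end{document}
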